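\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\PP{\mathbf{P}}
\def\Qbar{\overline{\Q}}
\def\rmh{\mathrm{h}}
\def\rmd{\mathrm{d}}
\def\bp{\mathbf{p}}
\def\calP{\mathcal{P}}
\def\calO{\mathcal{O}}
\def\calD{\mathcal{D}}

\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{center}
{\Large\bf Effective bounds for Thue equations twisted by units}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Let $\alpha$ be an algebraic number of degree at least $3$. To each unit $\varepsilon$ of $\Q(\alpha)$ is attached an irreducible binary form $F_\varepsilon$ with $F_\varepsilon(\alpha\varepsilon,1)=0$. Levesque and Waldschmidt conjectured that the nontrivial solutions $(x,y,\varepsilon)$ of $|F_\varepsilon(x,y)|\le m$ are bounded by $m^\kappa$, with $\kappa$ effectively computable. They proved this for a set of units of positive density when the degree is at least $4$. We prove it in every degree for all but finitely many units, with an effective bound for the number of exceptions. For abelian fields of odd degree we remove the exceptions, which proves the conjecture for these fields. For arbitrary $\alpha$ we deduce the full conjecture from one case of the effective Vojta inequality announced in 2026. The other results do not depend on that inequality.

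\medskip\noindent
{\small AMS Classification: Primary 11D59. Secondary 11D61, 11G50, 11J86, 11J87.}

\section{The conjecture and the main results}

Fix an algebraic number $\alpha$ of degree at least $3$. For a unit $\varepsilon$ of $\Q(\alpha)$, let $F_\varepsilon\in\Z[X,Y]$ be the form obtained by homogenizing the minimal polynomial of $\alpha\varepsilon$ over $\Z$. Given $m\ge2$, a {\it solution} is a triple $(x,y,\varepsilon)$, with $x,y\in\Z$ and $\varepsilon$ a unit of $\Q(\alpha)$, such that
$$
|F_\varepsilon(x,y)|\le m,\qquad xy\ne0,\qquad [\Q(\alpha\varepsilon):\Q]\ge3.
$$
We write $\rmh$ for the absolute logarithmic height.

\begin{conjecture}[Levesque and Waldschmidt \cite{LW}]\label{conj}
Every solution satisfies
$$
\max\{|x|,\;|y|,\;e^{\rmh(\alpha\varepsilon)}\}\le m^{\kappa_1},
$$
where $\kappa_1$ is effectively computable in terms of $\alpha$ alone.
\end{conjecture}

For fixed $m$ there are finitely many solutions \cite{LW1}, but the proof does not bound them. The conjectured estimate is known when $\Q(\alpha\varepsilon)$ has at most one real embedding \cite{LW2,LW3}. Theorem 1 of \cite{LW} gives it when each of $\alpha\varepsilon$ and $1/(\alpha\varepsilon)$ has a second conjugate whose modulus is at least a fixed power of the largest one. Such units have positive density in degree at least $4$, while no infinite family is obtained for totally real cubic fields.

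Later work concerns thinner families. The powers of a single unit are treated in \cite{LW4}. For the equation with right-hand side $\pm1$, Hilgart and Ziegler \cite{HZ} allow products of powers of several numbers subject to a rank condition, and Visser and Ziegler \cite{VZ} study the case $y=1$. Lu \cite{Lu} treats cyclic cubic fields under restrictions on $x$ and $y$.

For $\nu\in\,]0,1[$, let $\calP_\nu$ be the set of algebraic numbers having exactly one conjugate of modulus $<1$, all the other conjugates having modulus at least the $\nu$-th power of the largest modulus. To a solution we attach
$$
(u,t)=
\begin{cases}
(\alpha\varepsilon,\;x/y)&\hbox{if }|x|\ge|y|,\\
(1/(\alpha\varepsilon),\;y/x)&\hbox{if }|x|<|y|.
\end{cases}
$$

\begin{theorem}\label{main}
Let $\nu\in\,]0,1[$. There are effectively computable constants $\kappa_2=\kappa_2(\alpha,\nu)$ and $\kappa_3=\kappa_3(\alpha)$ for which the following holds. Call a solution exceptional if
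$$
\max\{|x|,\;|y|,\;e^{\rmh(\alpha\varepsilon)}\}>m^{\kappa_2}.
$$

{\rm(a)} The triples which are exceptional for at least one $m\ge2$ form a finite set, in which at most $\kappa_3$ units $\varepsilon$ occur.

{\rm(b)} For an exceptional solution, $|x|\ne|y|$, the field $\Q(u)$ has at least two real embeddings, and $u\in\calP_\nu$.

{\rm(c)} If, for an exceptional solution, all real embeddings of $\Q(u)$ have the same image, then $t-u$ is a conjugate of $u$.
\end{theorem}

Part (a) replaces the set of positive density of \cite{LW} by a set with finite complement, in every degree. Part (b) contains Theorem 1 of \cite{LW} and the case of at most one real embedding. On the logarithmic scale it confines the exceptional units to cones which shrink to finitely many half-lines as $\nu\to1$. Since $m\ge2$, part (a) has the following consequence.

\begin{corollary}
For every $\alpha$, the inequality of Conjecture \ref{conj} holds for all solutions with some constant $\kappa_1$, not necessarily effective.
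\end{corollary}

If $t-u$ is a conjugate of $u$, then $X\mapsto t-X$ is an involution without fixed point on the conjugates of $u$, so $u$ has even degree. (The same configuration is left open in \cite{VZ}.) Hence part (c) gives the next result.

\begin{corollary}
Conjecture \ref{conj} is true when $\Q(\alpha)$ is abelian of odd degree, in particular when it is a cyclic cubic field. When $\Q(\alpha)$ is Galois of odd degree, it is true for all units such that $\Q(\alpha\varepsilon)=\Q(\alpha)$.
\end{corollary}

For other fields Theorem \ref{main} falls short of the conjecture, since we do not compute the finite set in (a). The following statement, in the notation of \S\ref{S:heights}, is enough to close the gap.

\medskip\noindent
{\bf(V)} {\it Given a number field $L$ and a rational $\delta>0$, one can compute a number $C$ and a nonzero $\Psi\in L[X_1,X_2]$ such that every $\bp=(1,\xi,\eta)\in L^3$ with $\xi\eta(1-\xi-\eta)\Psi(\xi,\eta)\ne0$ satisfies}
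$$
(1-\delta)\,\rmh(\bp)\le\sum_{v\nmid\infty}\log\frac{\max\{1,|\xi|_v,|\eta|_v\}^4}{|\xi\eta(1-\xi-\eta)|_v}+C.
$$

\begin{theorem}\label{full}
Statement {\rm(V)} implies Conjecture \ref{conj} for every $\alpha$.
\end{theorem}

Statement (V) is the effective form of Vojta's inequality, without truncation, for four lines in the projective plane. A general effective truncated Vojta inequality was announced in 2026; it is quoted and applied in \cite[\S2.3]{Sk}. We know it only at second hand and have not checked its proof, so we state Theorem \ref{full} as an implication. Theorem \ref{main} and its corollaries are unconditional.

\medskip
{\bf Steps of the proof.}
The results we quote are gathered in \S\ref{S:tools}. In \S\S\ref{S:param}--\ref{S:two} we show that, for a large solution, $z=u/t$ has one conjugate very close to $0$, one very close to $1$, and no other conjugate very close to $0$, $1$ or $\infty$. These sections refine arguments of \cite{LW,HZ}; the rank condition of \cite{HZ} serves to exclude essentially this configuration. In \S\ref{S:G} we bound from below the values of polynomials at the remaining conjugates. With the quantitative subspace theorem, this gives the count of \S\ref{S:count}.

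For part (c) we consider the ratio of the orders of approximation to $1$ and to $0$. Ratios near a rational number are treated in \S\ref{S:rat}, and ratios near an irrational number in \S\ref{S:irr}. Both theorems are proved in \S\ref{S:proof}. The geometric statement used in \S\ref{S:irr} is proved in \S\ref{S:geo}. There we follow Habegger's proof of the bounded height theorem \cite{Ha}, which combines Siu's inequality, a lower bound for degrees and Ax's theorem. We add to it a step in the spirit of Runge's method (see \cite{Le}).

\section{Tools}\label{S:tools}

\subsection{Heights}\label{S:heights}

We normalize the absolute values of a number field $L$ so that the product formula holds and $\rmh(\gamma)=\sum_v\log^+|\gamma|_v$, where $\log^+=\max\{0,\log\}$. For $\bp\in L^3\setminus\{0\}$, let $\|\bp\|_v$ be the maximum norm if $v$ is finite and the Euclidean norm if $v$ is infinite, with the same normalizing exponent as $|\cdot|_v$. Put $\rmh(\bp)=\sum_v\log\|\bp\|_v$. For $\gamma\in L^\times$, put
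$$
\rho(\gamma)=\sum_{v\nmid\infty}\bigl|\log|\gamma|_v\bigr|.
$$
This number does not depend on $L$. It is unchanged by inversion, conjugation and multiplication by a unit, and $\rho(\gamma\gamma')\le\rho(\gamma)+\rho(\gamma')$. The product formula gives
\begin{equation}\label{2h}
2\rmh(\gamma)=\rho(\gamma)+\frac1{[L:\Q]}\sum_{\sigma:L\to\C}\bigl|\log|\sigma(\gamma)|\bigr|.
\end{equation}
We also use Liouville's inequality $\bigl|\log|\sigma(\gamma)|\bigr|\le[L:\Q]\,\rmh(\gamma)$.

\subsection{Linear forms in logarithms}

The following case of \cite[Theorem 9.1]{W} is Proposition 2 of \cite{LW}.

\begin{proposition}\label{LFL}
Let $\gamma_1,\dots,\gamma_s$ be nonzero elements of a subfield of $\C$ of degree at most $D$, and let $b_1,\dots,b_s\in\Z$. Assume
$$
\max\{1,\rmh(\gamma_i)\}\le H_i\le H_s,\qquad C\ge\max\{2,\,|b_i|H_i/H_s\}\qquad(1\le i\le s).
$$
If $\gamma=\gamma_1^{b_1}\cdots\gamma_s^{b_s}\ne1$, then $\log|\gamma-1|\ge-cH_1\cdots H_s\log C$, with $c=c(s,D)$ effectively computable.
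\end{proposition}

\begin{lemma}\label{baker}
Let $L\subset\C$ be a number field, $\gamma\in L^\times$, and $\theta\in\C^\times$ algebraic of degree at most $D$ over $L$. If $\theta\gamma\ne1$ and $\lambda\ge\max\{\log2,\rho(\gamma),\rmh(\theta)\}$, then
$$
\log|\theta\gamma-1|\ge-c\,\lambda\log\bigl(2+\rmh(\gamma)/\lambda\bigr),
$$
with $c=c(L,D)$ effectively computable.
\end{lemma}

\begin{proof}
Let $\epsilon_1,\dots,\epsilon_r$ be fundamental units of $L$. The mean of the numbers $\log|\sigma(\gamma)|$ has modulus at most $\rho(\gamma)$. By Dirichlet's theorem we can therefore write $\gamma=\gamma_0\epsilon_1^{b_1}\cdots\epsilon_r^{b_r}$ with $\log|\sigma(\gamma_0)|=O(\lambda)$ for all $\sigma$. Then $\rmh(\gamma_0)=O(\lambda)$ by (\ref{2h}), and $b_i=O(\rmh(\gamma)+\lambda)$. Apply Proposition \ref{LFL} to $\epsilon_1,\dots,\epsilon_r,\theta\gamma_0$, with $H_1,\dots,H_r$ constant and $H_{r+1}$ a constant multiple of $\lambda$.
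\end{proof}

Unless $\theta$ is mentioned, this lemma is used with $\theta=1$.

\subsection{The subspace theorem}

We need a special case of the main theorem of Evertse \cite{Ev}.

\begin{proposition}\label{subspace}
Let $L$ be a number field and $0<\delta<1$. For each infinite place $v$, let $l_{0v},l_{1v},l_{2v}$ be three of the four forms $X_0$, $X_1$, $X_2$, $X_0-X_1-X_2$. The points $\bp\in L^3\setminus\{0\}$ with
$$
\prod_{v\mid\infty}\prod_{i=0}^2\frac{|l_{iv}(\bp)|_v}{\|\bp\|_v}\le e^{-(3+\delta)\rmh(\bp)}
$$
lie in a union of two-dimensional subspaces of $L^3$, whose number is effectively bounded in terms of $[L:\Q]$ and $\delta$.
\end{proposition}

\subsection{Two geometric tools}

\begin{proposition}[Siu; see {\cite[Theorem 2.2.15]{La}}]\label{siu}
Let $\calD,\calD'$ be nef $\Q$-divisors on an irreducible projective variety of dimension $\ell$. If $\calD^\ell>\ell\,\calD^{\ell-1}\cdot\calD'$, then $\calD-\calD'$ is big.
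\end{proposition}

\begin{proposition}[Ax {\cite[Theorem 3]{Ax}}]\label{ax}
Let $\Delta$ be a set of derivations of a field of characteristic $0$, with common field of constants $C$. Let $y_1,\dots,y_s,f_1,\dots,f_s$ be nonzero elements with $\partial y_i=\partial f_i/f_i$ for all $\partial\in\Delta$. If no nontrivial product of powers of the $f_i$ lies in $C$, then
$$
\mathrm{trdeg}_C\,C(y_1,\dots,y_s,f_1,\dots,f_s)\ge s+\mathrm{rank}\,(\partial y_i)_{\partial,i}.
$$
\end{proposition}

\section{Introduction of the parameters $A$, $B$, $H$, $E$}\label{S:param}

Consider a solution $(x,y,\varepsilon)$. Replacing $(\alpha,x,y,\varepsilon)$ by $(1/\alpha,y,x,1/\varepsilon)$ changes neither $|F_\varepsilon(x,y)|$ nor $\rmh(\alpha\varepsilon)$. We may thus assume $|x|\ge|y|$, so that $u=\alpha\varepsilon$.

Let $K=\Q(u)$, let $d\ge3$ be its degree, and let $\sigma_1,\dots,\sigma_d$ be its embeddings into $\C$. Let $L\subset\C$ be the Galois closure of $\Q(\alpha)$. There are finitely many possibilities for $K$. The constants $c_i$ and those implied by $O(\cdot)$ are effectively computable, and depend only on $\alpha$ unless we say otherwise. Put
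$$
A=\log|x/y|,\qquad B=\log|x|,\qquad H=\max\{B,\rmh(u)\},
$$
so that $0\le A\le B\le H$.

We call the solution {\it large} if $H\ge\kappa\log m$. Here $\kappa\ge3$ is an effectively computable constant which will be increased finitely many times; the other constants do not depend on it. From now on all solutions are large. The error terms will be measured by
$$
E=(\log m)\log\frac H{\log m},\qquad\hbox{which satisfies}\qquad \log m\le E\le\frac{\log\kappa}{\kappa}\,H.
$$

Set
$$
\beta=x-uy,\qquad z=\frac{uy}x,\qquad\hbox{so that}\qquad 1-z=\frac\beta x,
$$
and write $u_i,\beta_i,z_i$ for the images under $\sigma_i$. The $z_i$ are distinct and different from $0$ and $1$.

Let $a_0$ and $a_d$ be the extreme coefficients of $F_\varepsilon$. Then $d^{-1}\log|a_0a_d|=\rho(u)=\rho(\alpha)$. Moreover $a_0\beta$ is an algebraic integer of norm $a_0^{d-1}F_\varepsilon(x,y)$, and $\gcd(x,y)$ divides $F_\varepsilon(x,y)\ne0$. Hence
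\begin{equation}\label{rho}
\rho(u)=O(1),\qquad\rho(\beta)=O(\log m),\qquad\gcd(x,y)\le m.
\end{equation}
Taking the norms of $z$ and $1-z$, we get
\begin{equation}\label{norms}
\sum_{i=1}^d\log|z_i|=-dA+O(1),\qquad\sum_{i=1}^d\log|1-z_i|=-dB+O(\log m).
\end{equation}

\section{Unicity of the conjugates close to $0$, $1$, $\infty$}

For $i\ne j$, let $\gamma$ be one of the quotients
\begin{equation}\label{quot}
\frac{1-z_i}{1-z_j},\qquad\frac{z_i}{z_j},\qquad\frac{1-1/z_i}{1-1/z_j}.
\end{equation}
These are quotients of two conjugates of $\beta$, $u$ and $\beta/u$ respectively, so $\rho(\gamma)=O(\log m)$. Also $\gamma\ne1$ and $\rmh(\gamma)=O(H)$. Lemma \ref{baker} gives
\begin{equation}\label{sep}
|\gamma-1|\ge e^{-O(E)}.
\end{equation}

\begin{lemma}\label{unique}
There is $c_1\ge2$ such that each of the inequalities
$$
|z_i|<e^{-c_1E},\qquad|1-z_i|<e^{-c_1E},\qquad|z_i|>e^{c_1E}
$$
holds for at most one index $i$.
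\end{lemma}

\begin{proof}
We have $e^{-c_1E}\le1/4$. If two indices satisfy one of these inequalities, the corresponding quotient in (\ref{quot}) is within $4e^{-c_1E}$ of $1$. For $c_1$ large this contradicts (\ref{sep}).
\end{proof}

Define
$$
P=\max_i\log^+\frac1{|z_i|},\qquad Q=\max_i\log^+\frac1{|1-z_i|},\qquad R=\max_i\log^+|z_i|.
$$
By Lemma \ref{unique}, the two sums in (\ref{norms}) are $R-P+O(E)$ and $R-Q+O(E)$. Therefore
\begin{equation}\label{PQ}
P=R+dA+O(E),\qquad Q=R+dB+O(E).
\end{equation}
Since $|u_i|=e^A|z_i|$, we have $\rmh(u)\le R+A+O(1)$. Thus $\rmh(u)\le P+O(E)$ and $H\le Q+O(E)$. For $\kappa$ large, this gives $Q\ge H/2$.

\section{Two privileged embeddings}\label{S:two}

Number the embeddings so that $|1-z_2|=e^{-Q}$.

\begin{lemma}\label{HP}
One has $H=O(P)$.
\end{lemma}

\begin{proof}
Take two distinct indices $i,j$ different from $2$. The numbers $t_i=(1-z_2)/(1-z_i)$ and $t_j=(1-z_2)/(1-z_j)$ are distinct, and by Lemma \ref{unique} their moduli are at most $e^{-Q+c_1E}\le e^{-H/3}$. Hence
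$$
\gamma=\frac{1-t_i}{1-t_j}=\frac{u_2-u_i}{u_2-u_j}\cdot\frac{\beta_j}{\beta_i}
$$
satisfies $0<|\gamma-1|\le4e^{-H/3}$. We have $\rmh(\gamma)=O(H)$ and $\rho(\gamma)=O(\rmh(u)+\log m)=O(P+E)$. Lemma \ref{baker} yields
$$
\frac H{P+E}=O\Bigl(\log\Bigl(2+\frac H{P+E}\Bigr)\Bigr).
$$
So $H=O(P+E)$, and the term $E$ is absorbed when $\kappa$ is large.
\end{proof}

We may now also assume $|z_1|=e^{-P}$. As $P$ and $Q$ exceed $c_1E$, Lemma \ref{unique} shows that $z_1$ and $z_2$ are equal to their complex conjugates. Since $z$ generates $K$, the embeddings $\sigma_1$ and $\sigma_2$ are real.

\begin{lemma}\label{RE}
One has $R=O(E)$.
\end{lemma}

\begin{proof}
Suppose $R>c_1E$. The index attaining $R$ is neither $1$ nor $2$; say $|z_3|=e^R$. The number
$$
\gamma=\frac{1-z_1}{z_2(1-1/z_3)}=-\frac{\beta_1u_3}{\beta_3u_2}
$$
has $\rho(\gamma)=O(\log m)$ and $\rmh(\gamma)=O(H)$. By (\ref{PQ}),
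$$
|\gamma-1|=O(e^{-P}+e^{-Q}+e^{-R})\le e^{-R+O(E)}.
$$
If $\gamma\ne1$, Lemma \ref{baker} gives $R=O(E)$.

Assume $\gamma=1$, and apply an automorphism of $L$ sending $z_3$ to $z_2$. We obtain $1-z_i=z_j(1-1/z_2)$ for some indices $i,j$ with $i\ne2$. Hence $e^{-c_1E}\le2e^{R-Q}$, and (\ref{PQ}) gives $B=O(E)$. Then $\rho(z_2)\le\rho(u)+2B=O(E)$. Lemma \ref{baker}, applied to $z_2$, gives
$$
H/2\le Q=O\bigl(E\log(2+H/E)\bigr).
$$
This is false for $\kappa$ large.
\end{proof}

Lemmas \ref{unique}, \ref{HP} and \ref{RE}, together with (\ref{PQ}), give the following description.

\begin{proposition}\label{shape}
For a large solution one has $A\le B\le H\le c_2A$. The embeddings $\sigma_1$ and $\sigma_2$ are real,
$$
\log|z_1|=-dA+O(E),\qquad\log|1-z_2|=-dB+O(E),
$$
and all the other numbers $\log|z_i|$ and $\log|1-z_i|$ are $O(E)$.
\end{proposition}

In particular $E/A$ is as small as we wish when $\kappa$ is large. For $3\le j\le d$, put
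$$
\xi_j=\frac{z_j}{z_2},\qquad\eta_j=\frac{1-z_j}{1-z_1}.
$$
As $|z_1|$ and $|1-z_2|$ are at most $e^{-3A+O(E)}$, we may assume
\begin{equation}\label{close}
|\xi_j-z_j|+|\eta_j-(1-z_j)|\le e^{-2A}.
\end{equation}
A proportion $1/d$ of the automorphisms of $L$ send $z_j$ to $z_1$, and another proportion $1/d$ send $z_2$ to $z_1$. So (\ref{2h}) and Proposition \ref{shape} give
\begin{equation}\label{hxi}
\rmh(\xi_j)=A+O(E).
\end{equation}

\section{Lower bound for $|G(z_j)|$}\label{S:G}

\begin{lemma}\label{poly}
For each $D\ge1$ there is an effectively computable $\delta>0$, depending only on $\alpha$ and $D$, with the following property. Suppose $E\le\delta A$. Let $G\in L[Z]$ be a nonzero polynomial of degree at most $D$ whose coefficients have height at most $\delta A$. Then $|G(z_j)|\ge e^{-A}$ for $3\le j\le d$.
\end{lemma}

\begin{proof}
The implied constants may depend on $D$, and $\delta$ is taken small in terms of them. Note that $\delta A\ge E\ge\log2$.

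Suppose $|G(z_j)|<e^{-A}$. By Liouville's inequality the leading coefficient of $G$ has modulus at least $e^{-A/2}$. So $G$ has a root $\theta$ with $|z_j-\theta|\le e^{-A/(2D)}$, and $\rmh(\theta)=O(\delta A)$. From (\ref{close}) and $|\xi_j|\ge e^{-O(E)}$ we get
$$
|\theta/\xi_j-1|\le e^{-A/(3D)}.
$$
Thus $\theta\ne0$, and $\theta\ne\xi_j$ by (\ref{hxi}). Apply Lemma \ref{baker} with $\gamma=1/\xi_j$ and with $\lambda$ a constant multiple of $\delta A$. It gives $A=O(\delta A\log(1/\delta))$, which is false for small $\delta$.
\end{proof}

\section{Upper bound for the number of values of $z$}\label{S:count}

In this section $m$ varies with the solution. We fix $K$ and a numbering of its embeddings, for which there are $O(1)$ choices. We consider the large solutions satisfying Proposition \ref{shape} with this numbering.

\begin{lemma}\label{gap}
For every $A_0>0$, the solutions with $A_0\le A\le2A_0$ give $O(1)$ values of $z$.
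\end{lemma}

\begin{proof}
Let $\delta>0$ be a small constant. The points $(A,B)$ lie in $[A_0,2c_2A_0]^2$, which we cover by $O(\delta^{-2})$ squares of side $\delta A_0$. For $\kappa$ large, all these solutions have $E\le\delta A_0$. It suffices to show that two solutions in the same square have the same $z$. We mark the second one with primes.

By Proposition \ref{shape}, all the numbers $\log|z_i'/z_i|$ and $\log|(1-z_i')/(1-z_i)|$ are $O(\delta A)$. Let $j\ge3$. By (\ref{2h}), the numbers $a=\xi_j'/\xi_j$ and $b=\eta_j'/\eta_j$ have height $O(\delta A)$. For $G(Z)=aZ+b(1-Z)-1$ we have
$$
G(z_j)=a(z_j-\xi_j)+b(1-z_j-\eta_j)+(\xi_j'+\eta_j'-1).
$$
By (\ref{close}), $|G(z_j)|\le e^{-2A+O(\delta A)}<e^{-A}$. Lemma \ref{poly} forces $G=0$, that is, $a=b=1$.

Consequently each of $z'/z$ and $(1-z')/(1-z)$ takes a single value under $d-1$ embeddings. An irrational element of $K$ takes each value at most $d/2$ times, so both quotients are rational. Since $z$ is irrational, they are equal to $1$.
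\end{proof}

Write $\xi=\xi_3$, $\eta=\eta_3$ and $\bp=(1,\xi,\eta)$. We have $\xi+\eta\ne1$. Otherwise an automorphism $g$ of $L$ with $g(z_3)=z_1$ would give $|g(\eta)-1|=|g(\xi)|\le e^{-3A+O(E)}$, contradicting (\ref{sep}).

Let $w$ be the place defined by the inclusion $L\subset\C$. By (\ref{close}), and since $\rmh(\bp)=O(A)$, there is an effectively computable rational number $\delta_0\in\,]0,1[$ with
\begin{equation}\label{three}
0<|1-\xi-\eta|_w\le e^{-2A/[L:\Q]},\qquad\delta_0\,\rmh(\bp)\le A/[L:\Q].
\end{equation}

\begin{lemma}\label{count}
The large solutions give altogether $O(1)$ values of $z$.
\end{lemma}

\begin{proof}
In Proposition \ref{subspace} take the forms $X_0-X_1-X_2$, $X_1$, $X_2$ at $w$, and $X_0$, $X_1$, $X_2$ at the other infinite places. As $\rho(\xi)$ and $\rho(\eta)$ are $O(\log m)$, the double product is at most
$$
\exp\bigl(-3\rmh(\bp)-2A/[L:\Q]+O(\log m)\bigr)\le e^{-(3+\delta_0)\rmh(\bp)}.
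$$
So the points $\bp$ lie in $O(1)$ planes. Consider the solutions belonging to one of them.

Since $H\le c_2A$, only finitely many triples have $A$ below a given bound. Let $A_1$ be the least value of $A$ which occurs, and let $A_2$ be the least value exceeding $2A_1$. If $A_2$ does not exist, Lemma \ref{gap} suffices. Otherwise, by (\ref{hxi}), two solutions with $A=A_1$ and $A=A_2$ give distinct points $\bp$, which span the plane. The plane therefore has an equation $b_0X_0+b_1X_1+b_2X_2=0$ with $b_i\in L$ of height $O(A_2)$.

The polynomial $G(Z)=b_0+b_1Z+b_2(1-Z)$ is nonzero, because $\xi+\eta\ne1$. For any solution in the plane, (\ref{close}) gives $|G(z_3)|\le e^{-2A+O(A_2)}$. By Lemma \ref{poly} this implies $A\le c_3A_2$. So $A$ lies in $[A_1,2A_1]\cup[A_2,c_3A_2]$, and $O(1)$ applications of Lemma \ref{gap} finish the proof.
\end{proof}

\section{The ratio $B/A$ near a rational number}\label{S:rat}

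In this section and the next we assume $\sigma_1(K)=\sigma_2(K)$. Then $\sigma_2=\sigma_1\tau$ for an automorphism $\tau$ of $K$, of order $n\ge2$. Define $i^+$ by $\sigma_{i^+}=\sigma_i\tau$. All cycles of the permutation $i\mapsto i^+$ have length $n$. We number the embeddings so that $\sigma_i=\sigma_1\tau^{i-1}$ for $1\le i\le n$.

\begin{lemma}\label{rational}
Let $p\ge q\ge1$ be coprime integers. There is an effectively computable rational $\delta=\delta(\alpha,p,q)>0$ such that
$$
|B/A-p/q|\le\delta\quad\hbox{and}\quad E\le\delta A\qquad\hbox{imply}\qquad z_1+z_2=1.
$$
\end{lemma}

\begin{proof}
The implied constants may depend on $p$ and $q$. The numbers
$$
w_i=(1-z_{i^+})^qz_i^{-p}\qquad(1\le i\le d)
$$
are the conjugates of an element of $K$. By Proposition \ref{shape}, $\log|w_1|=d(pA-qB)+O(E)$ and $\log|w_i|=O(E)$ for $i\ne1$. All these are $O(\delta A)$. The quotients $\gamma_i=w_i/w_2$ have $\rho(\gamma_i)=O(\log m)$, so $\rmh(\gamma_i)=O(\delta A)$ by (\ref{2h}). We have
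\begin{equation}\label{system}
(1-z_{i^+})^q=\gamma_iw_2z_i^p\qquad(1\le i\le d).
\end{equation}
We shall twice use the following remark. If a fixed polynomial is evaluated at numbers of modulus at most $e^{O(\delta A)}$, and these are changed by at most $e^{-2A}$, then for small $\delta$ its value changes by less than $e^{-A}$.

{\it First case: $n\ge3$.} Let $\mathcal R=\Z[\Gamma_3,\dots,\Gamma_n,T,Z_1,Z_3]$. The quotient of $\mathcal R[Z_4,\dots,Z_n]$ by the relations
$$
(1-Z_{i+1})^q=\Gamma_iTZ_i^p\qquad(3\le i<n)
$$
is free of rank $q^{n-3}$ over $\mathcal R$. Let $\Psi\in\mathcal R$ be the norm of its element $(1-Z_1)^q-\Gamma_nTZ_n^p$. The norm of an element is a multiple of it, so (\ref{system}) gives $\Psi(\gamma_3,\dots,\gamma_n,w_2,z_1,z_3)=0$. Also $\Psi=1$ when $T=Z_1=0$. Hence
$$
G(Z)=\Psi\bigl(\gamma_3,\dots,\gamma_n,(1-Z)^q,0,Z\bigr)
$$
satisfies $G(1)=1$. Its degree is $O(1)$ and its coefficients have height $O(\delta A)$. Both $|z_1|$ and $|w_2-(1-z_3)^q|$ are at most $e^{-2A}$, so $|G(z_3)|<e^{-A}$. This contradicts Lemma \ref{poly}.

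{\it Second case: $n=2$ and $p>q$.} Now $w_2=(1-z_1)^qz_2^{-p}$, so $|w_2-1|\le e^{-2A}$. As $d\ge3$ there is a second cycle, say $3^+=4$ and $4^+=3$. Put
$$
\Psi(\Gamma_3,\Gamma_4,T,Z)=\prod_S\bigl((1-Z)^q-\Gamma_4TS^p\bigr),
$$
where $S$ runs over the $q$ roots of $(1-S)^q=\Gamma_3TZ^p$. This polynomial has integer coefficients, and it vanishes at $(\gamma_3,\gamma_4,w_2,z_3)$ by (\ref{system}). So $G(Z)=\Psi(\gamma_3,\gamma_4,1,Z)$ satisfies $|G(z_3)|<e^{-A}$. When $Z\to\infty$, each $|S|^p$ has the order of magnitude $|Z|^{p^2/q}$, and $p^2/q>q$. Hence $G\ne0$, and Lemma \ref{poly} is again contradicted.

{\it Third case: $n=2$ and $p=q=1$.} Here $\log|y|=B-A\le\delta A$. So $w_2=(1-z_1)/z_2=\beta_1/(yu_2)$ has $\rho(w_2)=O(\delta A)$ and $\rmh(w_2)=O(A)$. Since $|w_2-1|\le e^{-2A}$, Lemma \ref{baker} forces $w_2=1$ for small $\delta$.
\end{proof}

\section{The ratio $B/A$ near an irrational number}\label{S:irr}

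Let $U$ be the variety $(\mathbf A^1\setminus\{0,1\})^n$ over $\Qbar\subset\C$, with coordinates $Z_1,\dots,Z_n$, and put $Z_{n+1}=Z_1$. By a {\it monomial} we mean a function
$$
M=\prod_{i=1}^nZ_i^{a_i}(1-Z_{i+1})^{b_i}\qquad(a_i,b_i\in\Z).
$$
For real $k\ge1$, define
$$
N_k(M)=\sum_{i=1}^n|a_i+kb_i|+(k-1)\Bigl|\sum_{i=1}^na_i\Bigr|+k\Bigl|\sum_{i=1}^n(a_i+b_i)\Bigr|.
$$

\begin{lemma}\label{mono}
One has $2\rmh\bigl(M(z_1,\dots,z_n)\bigr)=A\,N_{B/A}(M)+O(E)$, where the implied constant also depends on $M$.
\end{lemma}

\begin{proof}
We have $M(z_1,\dots,z_n)=\sigma_1(\gamma)$ with $\gamma=\prod_i(\tau^{i-1}z)^{a_i}(1-\tau^iz)^{b_i}\in K$. For $\sigma=\sigma_1\tau^{1-i}$, Proposition \ref{shape} gives $\log|\sigma(\gamma)|=-d(a_iA+b_iB)+O(E)$. For the other $d-n$ embeddings it gives $O(E)$.

Put $a=\sum a_i$ and $b=\sum b_i$. Then $\gamma$ is the product of $y^ax^{-a-b}$ by powers of conjugates of $u$ and $\beta$. By (\ref{rho}),
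$$
\rho(\gamma)=|a|(B-A)+|a+b|B+O(\log m).
$$
It remains to apply (\ref{2h}) in $K$.
\end{proof}

A {\it relation} consists of monomials $M_0,\dots,M_s$, positive integers $d_0,\dots,d_s$, and two polynomials $G_0,G_1\in\Qbar[X_1,\dots,X_s]$ of degree at most $d_j$ in each $X_j$. Its {\it domain} is the set of points of $U$ where
$$
G_0(M_1,\dots,M_s)\ne0\qquad\hbox{and}\qquad M_0^{d_0}=\frac{G_1(M_1,\dots,M_s)}{G_0(M_1,\dots,M_s)}.
$$
At every point of the domain, the triangle inequality at each place gives
\begin{equation}\label{relation}
d_0\rmh(M_0)\le\sum_{j=1}^sd_j\rmh(M_j)+C,
\end{equation}
with $C$ effectively computable from $G_0$ and $G_1$. We say that the relation {\it excludes} $k$ if
$$
d_0N_k(M_0)>\sum_{j=1}^sd_jN_k(M_j).
$$

\begin{proposition}\label{geo}
Let $n\ge2$ and let $k>1$ be irrational. Then $U(\Qbar)$ is covered by the domains of finitely many relations which exclude $k$.
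\end{proposition}

The proof is given in \S\ref{S:geo}.

\section{Proof of the main results}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{main}]
We take for $\kappa_2$ a value of $\kappa$ which is large enough for both $\alpha$ and $1/\alpha$. Exceptional solutions are then large.

(a) Two solutions with the same $z$ have units whose quotient is rational, hence equal to $\pm1$. So Lemma \ref{count} bounds the number of units. The value of $z$ also determines $A$, and the inequality $H\le c_2A$ then leaves finitely many triples.

(b) By Proposition \ref{shape}, $A>0$ and the embeddings $\sigma_1,\sigma_2$ are real. Moreover
$$
\log|u_1|=-(d-1)A+O(E),\qquad\log|u_j|=A+O(E)\quad(2\le j\le d).
$$
So $u\in\calP_\nu$ when $\kappa$ is large in terms of $\alpha$ and $\nu$.

(c) Fix one of the finitely many possible values of $n$. Consider open intervals with rational endpoints of two kinds. Those of the first kind are the intervals $]p/q-\delta,\,p/q+\delta[$ given by Lemma \ref{rational}. An interval $I$ is of the second kind if $U(\Qbar)$ is covered by the domains of finitely many relations, each excluding every $k$ in the closure of $I$.

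Both families can be enumerated by an algorithm, the second together with its relations. Indeed, elimination theory decides whether given domains cover $U(\Qbar)$, and $N_k(M)$ is a continuous piecewise affine function of $k$ with rational data. By Lemma \ref{rational} and Proposition \ref{geo}, the two families together cover $[1,c_2]$. By compactness, the enumeration produces a finite subcover after finitely many steps. We fix this subcover, which does not depend on the solution.

The ratio $B/A$ lies in one of its intervals. Suppose that this interval is of the second kind. Then $(z_1,\dots,z_n)$ belongs to the domain of one of its relations. Lemma \ref{mono} and (\ref{relation}) give
$$
A\Bigl(d_0N_{B/A}(M_0)-\sum_{j=1}^sd_jN_{B/A}(M_j)\Bigr)\le O(E).
$$
The bracket has a computable positive lower bound on the interval. So $A=O(E)$, which is false for $\kappa$ large.

The interval is therefore of the first kind. For $\kappa$ large we have $E\le\delta A$, and Lemma \ref{rational} gives $z_1+z_2=1$. This means $x/y-u=\tau(u)$.
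\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
We show that there is no large solution when $\kappa$ is large enough. Let $\bp=(1,\xi,\eta)$ and $\delta_0$ be as in \S\ref{S:count}, and let $C$ and $\Psi$ be given by (V) for $L$ and $\delta_0$. We may remove from $\Psi$ every factor $1-X_1-X_2$. Then $G(Z)=\Psi(Z,1-Z)$ is a fixed nonzero polynomial.

If $\Psi(\xi,\eta)=0$, then $|G(z_3)|\le e^{-2A+O(E)}$ by (\ref{close}), which contradicts Lemma \ref{poly} for $\kappa$ large. So the inequality of (V) applies to $\bp$. Since $\rho(\xi)$ and $\rho(\eta)$ are $O(\log m)$, the product formula and (\ref{three}) show that its right-hand side equals
$$
\sum_{v\mid\infty}\log|1-\xi-\eta|_v+O(\log m)\le\rmh(\bp)-\frac{2A}{[L:\Q]}+O(\log m).
$$
As $\delta_0\rmh(\bp)\le A/[L:\Q]$, we obtain $A=O(\log m)$. Hence $H=O(\log m)$, which is false for $\kappa$ large.
\end{proof}

\section{Proof of Proposition \ref{geo}}\label{S:geo}

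By Noetherian induction, it suffices to prove that every irreducible closed subvariety of $U$ has a dense open subset contained in the domain of a relation excluding $k$. Suppose that $Y$ is a counterexample, of dimension $\ell$. We have $\ell\ge1$: for a point, take $s=0$ and $M_0=Z_1$, noting that $N_k(Z_1)=2k>0$.

For monomials $M_1,\dots,M_\ell$, let $\deg(M_1,\dots,M_\ell)$ be the degree of the map $Y\to\mathbf G_m^\ell$ which they define, or $0$ if this map is not dominant. Raising one $M_i$ to the power $q\ge1$ multiplies the degree by $q$.

\subsection{Two lemmas on degrees}

\begin{lemma}\label{ineq}
For all monomials $M_0,\dots,M_\ell$,
$$
N_k(M_0)\deg(M_1,\dots,M_\ell)\le\Bigl(\sum_{i=1}^\ell N_k(M_i)\Bigr)\sum_{i=1}^\ell\deg(M_0,M_1,\dots,\widehat{M_i},\dots,M_\ell),
$$
where the hat marks an omitted term.
\end{lemma}

\begin{proof}
Extend $M_1,\dots,M_\ell$ to a list $M_1,\dots,M_s$ by appending $M_0,Z_1,\dots,Z_n$. Let $\overline Y$ be the closure of the image of $Y$ in $(\PP^1)^s$ under this list. It is birational to $Y$, and the classes $\calD_j=M_j^*\calO(1)$ on it are nef. For $\calD=\calD_1+\dots+\calD_\ell$ we have
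$$
\calD^\ell=\ell!\,\deg(M_1,\dots,M_\ell),\qquad
\ell\,\calD^{\ell-1}\cdot\calD_0=\ell!\sum_{i=1}^\ell\deg(M_0,\dots,\widehat{M_i},\dots,M_\ell).
$$
If the lemma fails, there is a rational $\lambda>0$ with
$$
\lambda N_k(M_0)>\sum_{i=1}^\ell N_k(M_i)\qquad\hbox{and}\qquad\calD^\ell>\ell\lambda\,\calD^{\ell-1}\cdot\calD_0.
$$
By Proposition \ref{siu}, $\calD-\lambda\calD_0$ is big. Add to $\calD$ a small positive rational multiple of the ample class $\calD_1+\dots+\calD_s$, and multiply by a large and sufficiently divisible integer. We obtain positive integers $d_0,\dots,d_s$ with three properties:

(i) $d_0N_k(M_0)>\sum_{j=1}^sd_jN_k(M_j)$;

(ii) $\calO(d_1,\dots,d_s)\otimes M_0^*\calO(-d_0)$ has a nonzero section on $\overline Y$;

(iii) every section of $\calO(d_1,\dots,d_s)$ on $\overline Y$ comes from a multihomogeneous polynomial (by Serre's vanishing theorem).

Multiply the section in (ii) by the $d_0$-th powers of the two homogeneous coordinates of $M_0$. By (iii) this gives polynomials $G_0,G_1$, with $G_0$ not identically zero on $Y$ and $G_1/G_0=M_0^{d_0}$ on $Y$. By (i) this relation excludes $k$, contrary to the choice of $Y$.
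\end{proof}

From now on we extend scalars to $\C$. The lower bound in the next lemma is obtained as in \cite{Ha}.

\begin{lemma}\label{asym}
Let $\omega_1,\dots,\omega_\ell$ be real linear combinations of the forms $\rmd\log Z_j$ and $\rmd\log(1-Z_j)$. Let $M_1,\dots,M_\ell$ be monomials depending on an integer $q\to\infty$, such that $q^{-1}\rmd\log M_i\to\omega_i$ coefficientwise. Then $\deg(M_1,\dots,M_\ell)=O(q^\ell)$. This degree is $o(q^\ell)$ if $\omega_1\wedge\dots\wedge\omega_\ell$ vanishes on $Y$. Otherwise it is at least $cq^\ell$ for some $c>0$ and all large $q$.
\end{lemma}

\begin{proof}
Take a smooth projective model of $Y$ on which the zeros and poles of all $Z_j$ and $1-Z_j$ lie on a divisor with simple normal crossings. Call {\it corner} each of the finitely many points lying on $\ell$ components of this divisor. At a corner, with local equations $t_1,\dots,t_\ell$, each $M_i$ is a unit times $\prod_jt_j^{m_{ij}}$. We claim that
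\begin{equation}\label{corners}
\deg(M_1,\dots,M_\ell)\le\sum_{\rm corners}|\det(m_{ij})|.
\end{equation}

We may assume that the $M_i$ are algebraically independent on $Y$. Let $v$ be a real valuation of $\C(M_1,\dots,M_\ell)$, trivial on $\C$, for which the $v(M_i)$ are linearly independent over $\Q$. Its residue field is $\C$. There is no defect in residue characteristic $0$, so the degree is the sum of the ramification indices of the extensions $v'$ of $v$ to $\C(Y)$.

The values $v(M_i)$ are integral combinations of the values under $v'$ of the equations of the components passing through the centre of $v'$. This centre is therefore a corner, and $(m_{ij})$ is invertible there. The $v'(t_j)$ are thus determined by the corner, and they are linearly independent over $\Q$. They determine $v'$ through Taylor expansions, and they generate its value group. So each corner carries at most one $v'$, whose ramification index is $|\det(m_{ij})|$. This proves (\ref{corners}).

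Now $\det(m_{ij})$ is the value at the corner of $\bigwedge\rmd\log M_i\big/\bigwedge\rmd\log t_j$. Hence $q^{-\ell}\det(m_{ij})$ tends to the value there of $\bigwedge\omega_i\big/\bigwedge\rmd\log t_j$. The first two assertions follow.

Finally, let $a$ be a smooth point of $Y$ where $\bigwedge\omega_i\ne0$. Near $a$, the maps $\bigl(q^{-1}\log(M_i/M_i(a))\bigr)_i$ converge uniformly to a local biholomorphism. For large $q$ they therefore map a neighbourhood of $a$ biholomorphically onto a polydisc centred at $0$ and independent of $q$. This polydisc contains at least $cq^\ell$ points of $(2\pi\sqrt{-1}/q)\Z^\ell$. At their preimages the map $(M_1,\dots,M_\ell)$ is unramified and takes one and the same value.
\end{proof}

\subsection{Reduction to $Y=U$}

Let $(p,q)$ run through pairs of integers with $p>q$, $|qk-p|\le1/q$ and $q\to\infty$. Put
$$
W_i=(1-Z_{i+1})^qZ_i^{-p}\quad(1\le i\le n),\qquad\phi_i=W_i/W_n\quad(1\le i<n).
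$$
Then
\begin{equation}\label{Nphi}
N_k(\phi_i)=2|qk-p|\le2/q,\qquad N_k(W_n)=2k(p-q)+O(1).
\end{equation}
Let $\omega_i=\lim q^{-1}\rmd\log\phi_i$. Let $\Omega$ be the $\C(Y)$-space spanned by the restrictions of $\omega_1,\dots,\omega_{n-1}$ to $Y$, and let $r$ be its dimension.

We claim that no monomial $M_0\ne1$ has $\rmd\log M_0\in\Omega$. Suppose that $\rmd\log M_0\in\Omega$. Choose $r$ of the $\phi_i$ whose forms $\omega_i$ are a basis of $\Omega$. Complete them with $\ell-r$ coordinates $Z_j$, so that the corresponding $\ell$ forms are independent on $Y$. Apply Lemma \ref{ineq} to $M_0$ and these $\ell$ monomials, and estimate the degrees by Lemma \ref{asym} and homogeneity.

The left side is at least $cN_k(M_0)q^r$. On the right side, the first factor is $O(1)$. A degree in which some $\phi_i$ is omitted is $O(q^{r-1})$. A degree in which a coordinate is omitted is $o(q^r)$, because $\rmd\log M_0\in\Omega$. Hence $N_k(M_0)=0$. As $k$ is irrational, this forces $M_0=1$, and the claim follows. In particular $r<\ell$.

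Let $\Delta$ be a basis of the space of $\C$-derivations of $\C(Y)$ annihilated by $\Omega$. It has $\ell-r$ elements. It acts on the field of germs of meromorphic functions at a smooth point of $Y$; let $C$ be its field of constants there. By the claim, no monomial other than $1$ lies in $C$. By Proposition \ref{ax}, the $2n$ functions $Z_j$, $1-Z_j$ and their logarithms generate a field of transcendence degree at least $2n+\ell-r$ over $C$.

On the other hand, the primitives of $\omega_1,\dots,\omega_{n-1}$ are $n-1$ independent linear forms in these logarithms, and they lie in $C$. So the transcendence degree is at most $\ell+(n+1)$. Hence $r\ge n-1$. Since $r<\ell\le n$, we conclude that $Y=U$.

\subsection{The contribution of the point $(1,\dots,1)$}

Let $v_0$ be the valuation of $\C(U)$ given by the order of vanishing at $(1,\dots,1)$. With $t_i=1-Z_{i+1}$, its residue field is $\C(t_1/t_n,\dots,t_{n-1}/t_n)$, and $\phi_i$ has residue $(t_i/t_n)^q$. So the $\phi_i$ are algebraically independent, and $\C(U)$ is a function field in one variable over $\C(\phi_1,\dots,\phi_{n-1})$. The valuation $v_0$ is a place of this function field, of degree $q^{n-1}$, with $v_0(W_n)=q$ and $v_0(Z_1)=0$.

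In this function field, the divisor of zeros of $W_n$ and the divisor of poles of $Z_1$ have the respective degrees
$$
D_W=\deg(\phi_1,\dots,\phi_{n-1},W_n),\qquad D_Z=\deg(\phi_1,\dots,\phi_{n-1},Z_1).
$$
Let $v$ be a pole of $Z_1$, and choose $i$ with $v(Z_i)$ minimal. Then $v(1-Z_{i+1})\ge v(Z_i)$. Since $W_i/W_n$ is a constant of the function field,
$$
v(W_n)=v(W_i)\ge(q-p)\,v(Z_i)\ge(p-q)\,|v(Z_1)|.
$$
Summing over the poles of $Z_1$ and adding the contribution of $v_0$, we obtain
\begin{equation}\label{runge}
D_W\ge(p-q)D_Z+q^n.
\end{equation}

Now apply Lemma \ref{ineq} to $M_0=Z_1$ and to $\phi_1^q,\dots,\phi_{n-1}^q,W_n$. By Lemma \ref{asym} and homogeneity, $D_Z=O(q^{n-1})$, and each degree in which some $\phi_i^q$ is omitted is $O(q^{2n-3})$. With (\ref{Nphi}) this gives
$$
2k\,q^{n-1}D_W\le\bigl(2k(p-q)+O(1)\bigr)\bigl(q^{n-1}D_Z+O(q^{2n-3})\bigr).
$$
Hence $D_W\le(p-q)D_Z+O(q^{n-1})$. For large $q$ this contradicts (\ref{runge}), and Proposition \ref{geo} is proved.\qed

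\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, {\it On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{Ev} J.-H. Evertse, {\it An improvement of the quantitative subspace theorem}, Compositio Math. 101 (1996), 225--311.

\bibitem{Ha} P. Habegger, {\it On the bounded height conjecture}, Int. Math. Res. Not. (2009), 860--886.

\bibitem{HZ} T. Hilgart and V. Ziegler, {\it Twisted Thue equations with multiple exponents in fixed number fields}, J. Th\'eor. Nombres Bordeaux 36 (2024), 621--635.

\bibitem{La} R. Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{LW1} C. Levesque and M. Waldschmidt, {\it Familles d'\'equations de Thue--Mahler n'ayant que des solutions triviales}, Acta Arith. 155 (2012), 117--138.

\bibitem{LW2} C. Levesque and M. Waldschmidt, {\it Families of cubic Thue equations with effective bounds for the solutions}, arXiv:1312.7204.

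\bibitem{LW} C. Levesque and M. Waldschmidt, {\it Solving effectively some families of Thue Diophantine equations}, arXiv:1312.7205.

\bibitem{LW3} C. Levesque and M. Waldschmidt, {\it Solving simultaneously Thue equations in the almost totally imaginary case}, arXiv:1505.06653.

\bibitem{LW4} C. Levesque and M. Waldschmidt, {\it Families of Thue equations associated with a rank one subgroup of the unit group of a number field}, arXiv:1701.01230.

\bibitem{Le} A. Levin, {\it Variations on a theme of Runge: effective determination of integral points on certain varieties}, arXiv:0805.1345.

\bibitem{Lu} J. Lu, {\it Weighted unit equations and doubly twisted Thue equations}, arXiv:2611.20024.

\bibitem{VZ} R. Visser and V. Ziegler, {\it On integers that are representable as the sum of two units}, arXiv:2608.15903.

\bibitem{W} M. Waldschmidt, {\it Diophantine approximation on linear algebraic groups}, Grundlehren Math. Wiss. 326, Springer, 2000.

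\bibitem{Sk} {\it Decidability of the Skolem Problem from Vojta's Conjecture}, preprint, arXiv:2612.25347.

\end{thebibliography}

\end{document}
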